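# Near-Linear Kernels for Power Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Power Vertex Cover (PVC), vertices receive power levels, and an edge is covered when one of its endpoints meets its demand. Angel, Bampis, Escoffier and Lampis gave a kernel with $O(k^2)$ vertices for the asymmetric version (DPVC), where $k$ is the number of powered vertices. They asked for a linear kernel and gave evidence that linear programming will not provide one.

We show that PVC and DPVC both have randomized kernels with $O(k\log k\log\log k)$ vertices, for arbitrarily large demands. The method also gives a near-linear kernel for Weighted Vertex Cover with a cardinality bound and small weights. For the optimization version of PVC we give a deterministic reduction to $O(k\log 2M)$ vertices, where $M$ is the largest demand. Finally, we prove that every instance has only $2^{O(k)}$ minimal solutions with at most $k$ powered vertices, by relating them to stable matchings.

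## 1 Introduction

Two facts underlie the parameterized theory of Vertex Cover (VC). Every instance can be reduced to $2k$ vertices, by the theorem of Nemhauser and Trotter (1975), and every graph has at most $2^k$ minimal vertex covers of size at most $k$.

Power Vertex Cover replaces the choice of a vertex by the choice of a power level. Each edge has a demand, which one of its endpoints must meet, and the total power is to be minimized. In Directed Power Vertex Cover the demand may depend on the endpoint. The results of Angel et al. (2018) leave open whether either fact survives when $k$ counts the powered vertices. Their kernel has quadratically many vertices and turns PVC instances into DPVC instances. Their branching algorithm for DPVC explores about $k^k$ assignments.

We show that the first fact survives up to logarithmic factors, and the second up to the base of the exponential. More precisely:

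- Our main result is a randomized kernel with $O(k\log k\log\log k)$ vertices for DPVC (Theorem 1). The bound does not depend on the demands. Symmetric instances stay symmetric, so this is also a pure kernel for PVC.
- Weighted VC with at most $k$ vertices and $b$-bit weights has a randomized reduction to unweighted VC on $O(k\log k\,(b+\log\log k))$ vertices (Theorem 2).
- If only the optimal total power has to be preserved, PVC reduces deterministically to $O(k\log 2M)$ vertices (Theorem 3).
- An instance of DPVC has $2^{O(k)}$ minimal solutions with at most $k$ powered vertices. They can be listed in single-exponential time and polynomial space (Theorem 4).

The main kernel does not try to decide which vertices can be discarded. It keeps a vertex cover of size at most $2k$ and replaces all other vertices by shared gadgets. These gadgets isolate the few remaining vertices that need power and charge each of them its exact cost. This settles the exponent in the kernel question of Angel et al. (2018), if randomization is allowed. We do not obtain a bound of exactly $O(k)$, nor a deterministic near-linear kernel for arbitrary demands.

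#### Previous work

Angel et al. (2015) introduced PVC and DPVC and solved the bipartite case in polynomial time. To our knowledge, the quadratic bound of Angel et al. (2018) was the best known for either problem. For Weighted VC with a cardinality bound, Etscheid et al. (2017) combined a kernel with quadratically many vertices with the weight reduction of Frank and Tardos (1987). We use that reduction in the same way.

The closest earlier result is the randomized near-linear element kernel for $d$-Hitting Set of Sheng and Xiao (2026). They represent a solution by hashing, verify the representation with clauses, and translate back to the original problem. We follow this plan, and as in their kernel the parameter may grow. Here, however, the output must be a simple graph. It must also reproduce numerical costs whose bit length may far exceed its number of vertices.

Our isolation scheme draws on group testing and sparse recovery. Testing a bucket bit by bit is standard, see Lee et al. (2019). Linking short hash values along an expander is an idea of Gilbert et al. (2017) and Larsen et al. (2016). Lemma 1 uses amplification in the spirit of Valiant (1984). Unlike in probabilistic group testing, our verifier must be sound for *every* set, and its cost is measured in circuit size.

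Theorem 3 is a persistency argument in the tradition of Nemhauser and Trotter (1975) and Hochbaum et al. (1993). Theorem 4 relies on the bound of Karlin et al. (2018) for the number of stable matchings. Its proof is related to the description of stable matchings by cutoffs, see Azevedo and Leshno (2016).

## 2 Preliminaries

Graphs are simple, logarithms are binary, and circuits have fan-in two. We write $n$ for the order of the input graph $G=(V,E)$. Each edge $uv$ has positive integer demands $w_{u,v}$ at $u$ and $w_{v,u}$ at $v$, and $M$ is the largest demand. A *cover* is a vector $p\in\mathbb Z_{\ge0}^V$ such that $p_u\ge w_{u,v}$ or $p_v\ge w_{v,u}$ for every edge $uv$. Its *cost* is $|p|=\sum_v p_v$, and its *support* is the set of vertices with $p_v>0$.

An instance $(G,w,k,P)$ of DPVC asks for a cover of cost at most $P$ whose support has size at most $k$. It is an instance of PVC if it is *symmetric*, that is, if $w_{u,v}=w_{v,u}$ for every edge. By a *randomized kernel* we mean a polynomial-time reduction to an instance of size bounded in terms of $k$, with the following guarantees. It always maps no-instances to no-instances, and it maps yes-instances to yes-instances with probability at least $1-1/k$. We assume that $k$ exceeds a suitable constant, since otherwise exhaustive search takes polynomial time.

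Compute a maximal matching of $G$. If it has more than $k$ edges, the answer is no. Otherwise its endpoints form a vertex cover $C$ with $|C|\le2k$. We call the vertices of $C$ *hubs*, and those of the independent set $I=V\setminus C$ *items*. For $x\in\mathbb Z_{\ge0}^C$ and $v\in I$, let

$$y_v(x)=\max\{w_{v,u}: u\in N(v),\ x_u<w_{u,v}\},\qquad K(x)=\{v\in I:y_v(x)>0\},$$

where the maximum of the empty set is $0$.

The *list* of a hub $u$ consists of its neighbors $v\in I$ in non-increasing order of $w_{u,v}$. Let $I_0$ be the set of items that occur among the first $k$ entries of some list. Then $|I_0|\le2k^2$. The following is immediate from the definitions.

**Property 1.** *A vector $p$ with restriction $x$ to $C$ is a cover if and only if $x$ covers $G[C]$ and $p_v\ge y_v(x)$ for all $v\in I$. The set $K(x)$ is a union of prefixes, one from each list. In particular, $|K(x)|\le k$ implies $K(x)\subseteq I_0$.*

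For a sum $Z$ of at most $s$ independent indicator variables, we use the standard bounds

$$\Pr[Z\ge \mathbb EZ+a]\le e^{-2a^2/s}\quad(a>0),\qquad \Pr[Z\ge a]\le2^{-a}\quad(a\ge6\,\mathbb EZ).\tag{1}$$

We also use explicit expanders. There is a constant $c>0$ such that, for every square $r$, one can construct a graph $X_r$ on $r$ vertices with maximum degree at most $8$ in which every set $Q$ of at most $r/2$ vertices has at least $c|Q|$ outgoing edges. See Hoory et al. (2006, Section 8).

**Property 2.** *There is a constant $0<\eta<1$ such that deleting at most $\eta r$ vertices from $X_r$ leaves a component with more than $r/2$ vertices.*

*Proof.* If no such component remains, every component $Q$ sends at least $c|Q|$ edges to the deleted vertices. Then $c(1-\eta)r\le8\eta r$, which is false for small $\eta$. ∎

## 3 Kernelization for arbitrary demands

By Property 1, a solution is essentially determined by its values on the hubs. The task is to account for $K(x)$, an unknown set of at most $k$ items out of $2k^2$. We first solve a set-theoretic version of this task and then express the solution as a DPVC instance.

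### 3.1 Isolating a small set

A *partition tree* on a set $A$ is a rooted tree whose nodes carry subsets of $A$, possibly empty. The root carries $A$. An internal node is either a *split node*, whose children partition its set, or a *choice node*, whose children all carry its set.

A *cut* is a set of leaves obtained by descending from the root into all children of each split node and into one child of each choice node. The leaves of a cut partition $A$. The tree *isolates* $K\subseteq A$ if it has a cut in which every leaf contains at most one element of $K$.

A circuit of linear size decides whether a given set of leaves contains a cut: it evaluates split nodes as AND and choice nodes as OR.

**Lemma 1.** *Let $q\ge1$ and $t=2^h$ be integers, with $h\ge 0$ an integer. One can sample, in time polynomial in $|A|$, $q$ and $t$, a partition tree on $A$ with $O(qt+t^4)$ nodes that isolates any fixed set of at most $q$ elements with probability at least $1-q2^{-t}$.*

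*Proof.* Every split node below sends its elements to independent, uniformly random children. Put
$$m_i=216(8^i+4^i),\qquad \delta_i=2^{-8-2^i}.$$
We define random trees of *level* $i$. They have $O(16^i)$ nodes and fail on any fixed set of at most $m_i$ elements with probability at most $\delta_i$.

A tree of level $0$ is a split node with $2^{27}$ leaves. Since $m_0<2^9$, it fails with probability at most $m_0^2/2^{27}\le\delta_0$.

A tree of level $i+1$ is a choice node with two independently sampled children. Each child splits its set into eight parts and builds a tree of level $i$ on each part.

Fix a set of at most $m_{i+1}$ elements. The expected number of them in a part is at most $m_{i+1}/8=m_i-108\cdot4^i$. As $m_{i+1}\le2592\cdot8^i$, the first bound in (1) shows that a part receives more than $m_i$ of them with probability at most $e^{-9\cdot2^i}\le\delta_i$. Each child therefore fails with probability at most $16\delta_i$. Both fail with probability at most $(16\delta_i)^2=\delta_{i+1}$.

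The final tree splits $A$ into $g$ parts, where $g$ is the least power of two that is at least $\max(1,q/8^h)$. It builds a tree of level $h$ on each part. By the second bound in (1), a part receives more than $m_h$ elements of the fixed set with probability at most $2^{-m_h}\le\delta_h$. Since $g\le2q$, the failure probability is at most $4q\delta_h\le q2^{-t}$. The number of nodes is $O(g16^h)=O(qt+t^4)$. ∎

The existence of an isolating cut is not enough, because the kernel must also verify that the chosen cut is isolating. The only information it can obtain cheaply about $K(x)$ is that it avoids a fixed set of items. This motivates the next definition.

**Definition 1.** An *isolation scheme* on $I_0$ consists of two indexed families of subsets of $I_0$, called *tests* and *cells*, and a circuit $\Psi$. The input of $\Psi$ is a set $\mathcal N$ of *negative* tests and a set $\mathcal S$ of *selected* cells. The *survivors* are the items of $I_0$ that lie in no negative test.

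- The scheme is *sound* if, whenever $\Psi$ accepts, every survivor lies in a selected cell and no selected cell contains two survivors.
- The scheme *serves* $K\subseteq I_0$ if $\Psi$ accepts some pair with $|\mathcal S|=|K|$ for which all items of $K$ survive.

The *size* of the scheme is its total number of tests, cells and gates.

**Lemma 2.** *One can sample in polynomial time an isolation scheme on $I_0$ of size $O(k\log k\log\log k)$, with $O(k\log k)$ cells. The scheme is always sound, and it serves any fixed set of at most $k$ items with probability at least $1-1/k$.*

*Proof.* Let $\ell=\lceil\log k\rceil$ and $m=\ell^3$. Let $t$ be the least power of two with $2^{t/2}\ge72m^2$, and let $r$ be the least square with $rt\ge40\ell/\eta$. Then $t=\Theta(\log\log k)$ and $rt=O(\log k)$. Since $k$ is large, $t\ge4/\eta$ and $m\le k$. We call the vertices of $X_r$ *rounds*.

*Construction.* Distribute the items of $I_0$ independently and uniformly among $g$ groups, where $g$ is the least power of two that is at least $k/m$. In each round $j$, give each item $v$ an independent uniform *address* $\alpha_j(v)\in\{0,1\}^t$. The *fingerprint* $\phi_j(v)$ is the concatenation of the addresses of $v$ in round $j$ and in the rounds adjacent to $j$. It has at most $9t$ bits.

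If two distinct items have equal addresses in more than $r/2$ rounds, output the empty scheme that rejects everything, which is sound. This happens with probability at most
$$|I_0|^2\,2^r2^{-tr/2}\le4k^4\,2^{-tr/4}\le4k^{-6}.$$

Otherwise, for each group $J$ and round $j$, sample an independent tree on $\{0,1\}^t$ from Lemma 1, with $q=6m$. Each leaf $L$ of this tree defines a cell
$$B=\{v\in J:\alpha_j(v)\in L\}.$$
For this cell we create the test $B$ itself. For each position $s$ of the fingerprint we also create the two tests
$$\{v\in B:\phi_j(v)_s=0\}\quad\text{and}\quad\{v\in B:\phi_j(v)_s=1\}.$$

Given $\mathcal N$, call a cell $B$ *void* if the test $B$ is negative. Call it *clean* if, for every position $s$, at least one of its two tests for $s$ is negative. A round is *good* for a group if the clean cells of the corresponding tree contain a cut. The circuit $\Psi$ accepts if every group has a round $j$ with the following properties:

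1. In the subgraph of $X_r$ induced by the good rounds, $j$ lies in a component with more than $r/2$ vertices.
2. All selected cells of the group are clean cells of round $j$.
3. The selected and void cells of the group in round $j$ together contain a cut.

*Size.* Each of the $gr$ trees has $O(mt)$ nodes. Hence there are $O(grmt)=O(k\log k)$ cells, each with $O(t)$ tests. Once the good rounds are known, condition 1 takes $O(r^3)=O(m)$ gates per group, by transitive closure. The rest of the circuit is linear in the number of tests and tree nodes.

*Soundness.* Suppose that $\Psi$ accepts. Fix a group and its round $j$. A void cell contains no survivor, so by condition 3 every survivor of the group lies in a selected cell.

All survivors in a clean cell have the same fingerprint in the round of that cell. Suppose that two survivors of the group have the same address in a good round $i$. The clean cells of round $i$ contain a cut, so the two survivors lie in a common clean cell. They therefore have the same address in every round adjacent to $i$.

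Now let $v$ and $v'$ be survivors in the same selected cell. By condition 2, $\alpha_j(v)=\alpha_j(v')$. By the previous paragraph, equality of their addresses propagates through the whole component in condition 1. They agree in more than $r/2$ rounds, so $v=v'$.

*Serving a set.* Fix $K$ with $|K|\le k$. By (1), every group contains at most $6m$ items of $K$, except with probability $g2^{-6m}$. Condition on such a distribution into groups.

Call a round *lucky* for a group $J$ if the items of $K\cap J$ have distinct addresses and the tree isolates these addresses. For a fixed group, the rounds are independent, and each is unlucky with probability at most
$$(6m)^22^{-t}+6m2^{-t}\le2^{-t/2}.$$
More than $\eta r$ rounds are unlucky with probability at most $2^r2^{-\eta rt/2}\le2^{-\eta rt/4}\le k^{-10}$. The total probability of the bad events is thus at most
$$4k^{-6}+g2^{-6m}+gk^{-10}\le1/k.$$

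Assume that none of them occurs, and let $\mathcal N$ consist of all tests disjoint from $K$. Every cell with at most one item of $K$ is clean, so lucky rounds are good. In each group, Property 2 gives a lucky round satisfying condition 1. Take its isolating cut and select the cells that meet $K$. The other cells of the cut are void. Conditions 2 and 3 hold, and exactly $|K|$ cells are selected in total. ∎

If a sound scheme serves $K$, then the survivors of the corresponding pair are exactly $K$, so $\mathcal N$ determines $K$. Serving a constant fraction of the $k$-subsets of $k^2$ items therefore requires $\Omega(k\log k)$ tests. Thus Lemma 2 is optimal up to the factor $\log\log k$.

### 3.2 PVC and DPVC

We pass through an intermediate problem. A *controlled instance* consists of a graph $H$ with demands, a budget $P$, and a circuit $\Phi$ whose input is a subset of $V(H)$. A solution is a pair $(S,p)$, where $\Phi$ accepts $S$ and $p$ is a cover of cost at most $P$ with support contained in $S$.

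**Lemma 3.** *A controlled instance can be transformed in polynomial time into an equivalent DPVC instance with $O(|V(H)|+|\Phi|)$ vertices. Symmetric demands remain symmetric.*

*Proof.* Introduce a variable for each vertex of $H$ and each gate of $\Phi$. The usual encoding gives a 3-CNF formula of linear size whose satisfying assignments, restricted to $V(H)$, are exactly the sets accepted by $\Phi$. Suppose that it has $\nu$ variables and $\gamma$ clauses, and put $k'=\nu+2\gamma$.

Let $F$ be the graph of the textbook reduction to VC. It has an edge between the two literals of each variable and a triangle for each clause. The corners of each triangle are joined to the corresponding literals. The vertex covers of $F$ of size at most $k'$ contain one literal per variable, and the assignments arising in this way are exactly the satisfying ones.

Identify each $v\in V(H)$ with its positive literal, and let $G'=F\cup H$. This graph is simple, because $F$ has no edge between two positive literals. Give the edges of $F$ demand $1$ at both ends. Multiply the demands of $H$ by $\Lambda=k'+1$. The new bounds are $k'$ and $P'=\Lambda P+k'$.

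Given a solution $(S,p)$, choose a vertex cover $Y$ of $F$ of size $k'$ with $Y\cap V(H)=S$. Extend $p$ by zeros. Then $\Lambda p+\mathbf 1_Y$ covers $G'$, has support $Y$, and costs at most $P'$.

Conversely, let $p'$ solve the new instance. Its support $Y$ is a vertex cover of $F$ of size at most $k'$, so $\Phi$ accepts $S=Y\cap V(H)$. The values $\lfloor p'_v/\Lambda\rfloor$, for $v\in V(H)$, cover $H$ and vanish outside $S$. Their sum is at most $\lfloor P'/\Lambda\rfloor=P$. ∎

We need a single gadget. A *meter* is a path on four new vertices $z,a,b,c$, in this order, with all demands equal to $M$. In addition, $z$ is joined to some hubs by edges whose demands are at most $M$. For hub powers $x$, the *reading* $\rho(x)$ of the meter is the largest demand at $z$ of an edge to a hub that the hub does not cover. It is $0$ if there is no such edge.

**Property 3.** *A cover with hub powers $x$ spends at least $2M$ on a meter. If $p_b=0$, it spends at least $2M+\rho(x)$. If $p_z=0$, then $\rho(x)=0$. Conversely, together with $x$, each of the following settings of $(z,a,b,c)$ covers all edges incident to the meter:*
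$$\textit{off}=(M,0,M,0),\qquad \textit{on}=(\rho(x),M,0,M).$$

*Proof.* The edges $za$ and $bc$ are disjoint, and every cover has $p_z\ge\rho(x)$. If $p_b=0$, then $p_a,p_c\ge M$. The two settings are checked directly. ∎

**Theorem 1.** *DPVC and PVC each admit a randomized kernel with $O(k\log k\log\log k)$ vertices and encoding length polynomial in $k$.*

*Proof.* Sample a scheme from Lemma 2 and let $T_0=I\setminus I_0$. We build a controlled instance whose graph $H$ consists of $G[C]$ and the following meters.

- There is a meter for $T_0$ and one for each test. For such a set $T$, join $z$ to each hub $u$ that has a neighbor in $T$. This edge has demand $\max_{v\in T\cap N(u)}w_{u,v}$ at both ends.
- There is a meter for each cell $B$. For each hub $u$ with a neighbor in $B$, let $f(u)$ be the first item of $B$ in the list of $u$. Join $u$ to $z$, with demand $w_{u,f(u)}$ at $u$ and $w_{f(u),u}$ at $z$.

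The graph $H$ is simple, and it is symmetric if $G$ is. We claim that for every $x$:

(a) The meter of $T$ reads $0$ if and only if $T\cap K(x)=\emptyset$.

(b) If $B\cap K(x)=\{v\}$, then the meter of the cell $B$ reads $y_v(x)$.

Statement (a) holds by construction. For (b), suppose first that $x_u<w_{u,f(u)}$. Then $f(u)\in B\cap K(x)$, so $f(u)=v$. Conversely, if $u\in N(v)$ and $x_u<w_{u,v}$, then $x_u<w_{u,f(u)}$ by the choice of $f(u)$, and again $f(u)=v$. Hence the hubs that leave their edge to $z$ uncovered are exactly those that leave their edge to $v$ uncovered, and the corresponding demands agree. This proves (b).

For $S\subseteq V(H)$, let $\mathcal N(S)$ be the set of tests whose meter has $z\notin S$. Let $\mathcal S(S)$ be the set of cells whose meter has $b\notin S$. The circuit $\Phi$ accepts $S$ if three conditions hold:

- the meter of $T_0$ has $z\notin S$;
- $\Psi$ accepts $(\mathcal N(S),\mathcal S(S))$;
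- $|S\cap C|+|\mathcal S(S)|\le k$.

Counting has circuits of linear size, so $|V(H)|+|\Phi|=O(k\log k\log\log k)$. The budget is $P+2M\sigma$, where $\sigma$ is the number of meters.

Suppose that the controlled instance has a solution $(S,p)$, and let $x$ be the restriction of $p$ to $C$. By Property 3 and (a), the set $K(x)$ is contained in $I_0$ and consists of survivors. By soundness, each $v\in K(x)$ is the only item of $K(x)$ in some selected cell. Hence $|K(x)|\le|\mathcal S(S)|$. By Property 3 and (b),
$$P+2M\sigma\ \ge\ |p|\ \ge\ |x|+2M\sigma+\sum_{v\in K(x)}y_v(x).$$
By Property 1, $(x,y(x))$ is a cover of $G$. It has cost at most $P$ and support of size at most $k$. This direction holds for every outcome of the sampling.

Now suppose that the original instance has a solution. Fix one before sampling, and let $x$ be its restriction to $C$. By Property 1, $(x,y(x))$ is also a solution, and $K(x)\subseteq I_0$. With probability at least $1-1/k$, the scheme serves $K(x)$ through some pair $(\mathcal N,\mathcal S)$. Since the scheme is sound and $|\mathcal S|=|K(x)|$, the selected cells contain one item of $K(x)$ each, and these items are distinct.

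Give the hubs the powers $x$. Turn on the meters of $T_0$, $\mathcal N$ and $\mathcal S$, turn off all the others, and let $S$ be the support of the resulting cover. By (a), the meters of $T_0$ and $\mathcal N$ read $0$. Thus $\mathcal N(S)=\mathcal N$ and $\mathcal S(S)=\mathcal S$, and $\Phi$ accepts $S$. By (b), the cost is $|x|+|y(x)|+2M\sigma$, which is within the budget.

Lemma 3 now gives an ordinary instance with $n'=O(k\log k\log\log k)$ vertices. It remains to shorten its numbers. Frank and Tardos (1987) show that, given $a\in\mathbb Z^d$ and a positive integer $N$, one can compute in polynomial time a vector $\bar a\in\mathbb Z^d$ with $\|\bar a\|_\infty\le2^{4d^3}N^{d(d+2)}$ such that $a\cdot e$ and $\bar a\cdot e$ have the same sign for all integer vectors $e$ with $\|e\|_1<N$.

Apply this with $N=n'+2$ to the vector of all demands and the budget. Positivity, equality and order of demands are preserved. So are all comparisons of the budget with sums of at most $n'$ demands. Every power in a solution can be lowered to $0$ or to an incident demand, so the resulting instance is equivalent. It remains symmetric if it was symmetric. ∎

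### 3.3 Weighted VC

In Weighted VC the vertices have positive integer weights, and we ask for a vertex cover with at most $k$ vertices and weight at most $P$. For short weights, the circuit can compute the cost itself.

**Theorem 2.** *Weighted VC with $b$-bit weights has a randomized polynomial-time reduction to VC on $O(k\log k\,(b+\log\log k))$ vertices, with the error guarantees of Theorem 1.*

*Proof.* We may assume $P\le k2^b$. Define $C$, $I_0$, $T_0$ and the scheme as above, using unit demands. For a cell $B$ and $0\le s<b$, let $B^s$ be the set of items of $B$ whose weight has bit $s$ equal to $1$.

Start from $G[C]$. For every set $T$ among the tests, $T_0$ and the sets $B^s$, add a vertex $z_T$ adjacent to $N(T)$. Add also an isolated vertex for each cell. Call this graph $H$. For $S\subseteq V(H)$, a test $T$ is negative if $z_T\notin S$, and a cell is selected if its isolated vertex is in $S$. The circuit $\Phi$ checks the three conditions from the previous proof, together with
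$$\operatorname{weight}(S\cap C)+\sum_{B\text{ selected}}\ \sum_{s:\ z_{B^s}\in S}2^s\le P.$$
A balanced tree of adders sums these $O(k\log k)$ numbers with $O(bk\log k)$ gates.

Let $S$ be a vertex cover of $H$ accepted by $\Phi$, and put $K=N(C\setminus S)\cap I$. Whenever $T$ meets $K$, we have $z_T\in S$. By soundness, the items of $K$ lie in distinct selected cells, and each contributes at least its weight to the sum. So $(S\cap C)\cup K$ solves the input.

Conversely, fix a solution, and let $K$ be the set of items adjacent to the hubs that it omits. Suppose that the scheme serves $K$ through $(\mathcal N,\mathcal S)$. Take the hubs of the solution, the vertices of the cells in $\mathcal S$, the vertices of the tests outside $\mathcal N$, and each $z_{B^s}$ with $B^s\cap K\ne\emptyset$. This is a vertex cover of $H$ accepted by $\Phi$.

Finally, the graph $F\cup H$ from the proof of Lemma 3 has a vertex cover of size at most $k'$ exactly when $H$ has a vertex cover accepted by $\Phi$. ∎

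## 4 Kernelization and the bipartite relaxation

Angel et al. (2018) show that the zeros of the natural linear relaxation of PVC cannot be trusted. The item zeros of a different relaxation, which drops the edges between hubs, can be. In this section we minimize the cost with no restriction on the support. We assume only that $G$ has a vertex cover of size $k$, which holds whenever some cover has $k$ powered vertices.

**Theorem 3.** *Given a symmetric instance, one can compute in deterministic polynomial time a symmetric instance with the same minimum cost and at most $4k(\lceil\log M\rceil+2)$ vertices.*

*Proof.* Let $G_0$ be the bipartite graph of the edges between $C$ and $I$. Compute a minimum-cost cover $q$ of $G_0$, which is possible in polynomial time (Angel et al., 2015).

Let $p$ be a cover of $G$. Define $p'$ as the maximum of $p$ and $q$ on $C$ and as their minimum on $I$. Define $p''$ by the opposite choices. Both vectors cover $G_0$, and $|p'|+|p''|=|p|+|q|$. Since $|p''|\ge|q|$, we get $|p'|\le|p|$. Moreover, $p'$ covers $G[C]$. Hence some optimal cover of $G$ is at least $q$ on $C$ and vanishes on $Z=\{v\in I:q_v=0\}$.

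Delete $Z$, and attach a pendant edge of demand $q_u$ to each hub $u$ with $q_u>0$. The optimal cover just described covers the new graph. Conversely, in any cover of the new graph we may move the power of each new pendant vertex to its hub. The hubs then have power at least $q$, and they cover all edges incident to $Z$. Thus the minimum cost is unchanged.

Suppose that, for some $s=2^i$, more than $2|C|$ items satisfy $s/2<q_v\le s$. Set their powers to zero and raise every hub to at least $s$. By symmetry of the demands, the result still covers $G_0$. It saves more than $|C|s$ and spends at most $|C|s$, which contradicts the optimality of $q$. Summing over $0\le i\le\lceil\log M\rceil$ gives $|I\setminus Z|\le2|C|(\lceil\log M\rceil+1)$. The new graph has at most $2|C|$ other vertices. ∎

## 5 Minimal solutions and stable matchings

A cover is *minimal* if no coordinate can be decreased. We use two results on marriage instances with $s$ agents on each side and complete strict preferences. There is a constant $c_0$ such that every such instance has at most $c_0^s$ stable matchings (Karlin et al., 2018). These can be listed in polynomial space and in polynomial time per matching (Gusfield, 1987).

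**Theorem 4.** *An instance of DPVC has at most $(256c_0)^k$ minimal covers with support of size at most $k$. They can be listed in polynomial space and in time $2^{O(k)}$ times a polynomial in the input size.*

*Proof.* Let $p$ be such a cover, with support $S$ and hub powers $x$. We encode $p$ in three steps.

First we encode $S$. By minimality, $S\cap I=K(x)$, which is a union of prefixes of the lists. Go through the hubs in a fixed order, and record how many new items each prefix contributes. These numbers determine $K(x)$, because the new items are always the first ones in the list that have not yet appeared. There are at most $2k$ numbers with sum at most $k$, giving at most $\binom{3k}{k}\le8^k$ choices. There are at most $4^k$ choices for $S\cap C$.

Next, for $v\in S$ let $\lambda_v=\max\{w_{v,u}:u\in N(v)\setminus S\}$. This value is determined by $S$, and $p_v\ge\lambda_v$. Record the set $R=\{v\in S:p_v>\lambda_v\}$, for which there are at most $2^k$ choices.

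It remains to encode $p$ on $R$. Let each $v\in R$ rank its neighbors $u\in S$ by decreasing $w_{v,u}$, breaking ties in a fixed way. By minimality, $v$ has a neighbor $u$ with $w_{v,u}=p_v$ and $p_u<w_{u,v}$. This neighbor lies in $S$, because $p_v>\lambda_v$. Let $\pi(v)$ be the first vertex $u$ in the ranking of $v$ with $p_u<w_{u,v}$. Since $v$ must cover all edges to such vertices,
$$p_v=w_{v,\pi(v)}.\tag{2}$$
Record the numbers $d_u=|\pi^{-1}(u)|$ for $u\in S$. There are at most $\binom{2k}{k}\le4^k$ choices.

The recorded data define a marriage instance. One side is $R$. The other has $d_u$ copies of each $u\in S$. An agent $v\in R$ extends its ranking to all of $S$ by putting non-neighbors last, and it orders the copies of each vertex by index. A copy of $u$ ranks the neighbors $v\in R$ of $u$ by decreasing $w_{u,v}$, followed by the non-neighbors. All ties are broken by a fixed order. Match the agents of $\pi^{-1}(u)$ to the copies of $u$, giving smaller indices to the agents that $u$ prefers.

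This matching is stable. Suppose that $v$ prefers a copy of $u$ to its partner. If $u=\pi(v)$, that copy has a smaller index and already holds an agent that it prefers to $v$. Otherwise $u$ is a neighbor that $v$ ranks before $\pi(v)$, so $p_u\ge w_{u,v}$. The partner $v'$ of that copy satisfies
$$w_{u,v'}>p_u\ge w_{u,v},$$
so the copy prefers $v'$ to $v$.

By (2), the recorded data and the stable matching determine $p$. This gives at most $8^k4^k2^k4^kc_0^k=(256c_0)^k$ covers. To list them, enumerate the data and the stable matchings, and decode each combination. Output the result if it is a minimal cover with support of size at most $k$ whose encoding is the current combination. ∎

Consequently, every polynomial-time computable objective that is non-decreasing in each power can be minimized, over the covers with support of size at most $k$, in single-exponential time and polynomial space. Total power is the case asked about by Angel et al. (2018). The bound on the number of covers is tight up to its base, since a matching with $k$ edges has $2^k$ minimal covers.

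The encoding above uses $O(k)$ bits, whereas an isolation scheme needs $\Omega(k\log k)$ tests. A linear kernel, if one exists, must therefore use more about the lists than the fact that $K(x)$ is small. Its existence remains open.
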